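\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Short proofs for the generalized cylinder conjecture on divisible codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

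\begin{abstract}
Kurz and Mattheus asked whether every $q^r$-divisible set of $q^{r+1}$ points is a cylinder. They gave a reduction to the case $r=1$ and settled Ball's original conjecture for $q=5$ and $q=7$. We give short proofs of both results. The reduction theorem follows from an averaging argument, by which a single affine line inside the set makes the set a cone. The theorem needs one correction: it has to include non-spanning sets, since its original wording for spanning sets fails for every non-prime $q$. For every prime $q$, partial fractions and Newton's identities give an affirmative answer to the question in all dimensions and for all $r$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Ball's cylinder conjecture \cite{Ball} grew out of the study of point sets that determine few directions, a subject going back to R\'edei and Megyesi \cite{Redei}. Its strong form is the following statement.

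\begin{Conjecture}\label{conj_ball}
Let $p$ be a prime. A set of $p^2$ points of $\AG(3,p)$ that meets every plane in a multiple of $p$ points consists of $p$ parallel lines.
\end{Conjecture}

In the language of divisible codes \cite{Ward}, this describes the projective codes over $\F_p$ of length $p^2$ and dimension at most $4$ whose weights are multiples of $p$. Kurz and Mattheus \cite{KM} posed the same problem for $q^r$-divisible codes over $\F_q$ of length $q^{r+1}$ and any dimension. Their main theorem reduces it to $r=1$, by linear programming bounds and an induction in five steps. They also proved Conjecture~\ref{conj_ball} for $p=5$, repairing an argument from \cite{DDMS}, and for $p=7$. The latter proof goes through the possible spectra of plane sections and uses the classification of the blocking sets of size $12$ in $\PG(2,7)$.

Two preprints from November 2026 prove Conjecture~\ref{conj_ball} for all primes. Deng, Li and Zhang \cite{DLZ} use Hilbert functions of point sets and interpolation of moments, and rely on \cite{DDMS,KM} for $p\le7$. Sziklai \cite{Sziklai} turns the gradient of the R\'edei polynomial into forms on the Klein quadric, extracts from these a linear form for each point of the set, and ends with a trace computation.

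The proofs below use only double counting and elementary facts on polynomials. They need no computer search and assume no result from these papers. We state the results, and say which ideas are borrowed, after the definitions in the next section.

\section{Preliminaries}\label{sec_prelim}

Let $\PG(v-1,q)$ be the projective space of $V=\F_q^v$. A $k$-space is a subspace of vector space dimension $k$, so points, lines and planes have $k=1,2,3$. An \emph{affine line} is a line with one point removed. For a multiset of points $\cM$ and a subspace $K$, the \emph{multiplicity} $\cM(K)$ is the number of points of $\cM$ in $K$, counted with repetitions. We call $K$ \emph{empty} if $\cM(K)=0$, and we speak of $m$-points and $m$-lines if $\cM(K)=m$. The multiset is \emph{spanning} if its points span $V$. The letter $\cS$ is reserved for sets.

\begin{Definition}
A multiset of points is \textbf{$\Delta$-divisible} if, for every hyperplane, the number of its points outside that hyperplane is a multiple of $\Delta$.
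\end{Definition}

These numbers are the weights of the associated code. Divisibility is not affected if $V$ is replaced by any subspace containing the multiset.

\begin{Definition}
An \textbf{$(r+1)$-cylinder} is a set $(L_1\cup\dots\cup L_q)\setminus F$, where $L_1,\dots,L_q$ are distinct $(r+1)$-spaces through an $r$-space $F$. If $P$ is a point and $\cS'$ is a set of points of $V/P$, i.e., of lines through $P$, then the \textbf{cone} over $\cS'$ with vertex $P$ is the union of the affine lines $L\setminus P$ with $L\in\cS'$.
\end{Definition}

We assume $r\ge1$ and $v\ge r+2$, as smaller spaces have fewer than $q^{r+1}$ points.

\begin{Question}[\cite{KM}]
Is every $q^r$-divisible set of $q^{r+1}$ points in $\PG(v-1,q)$ an $(r+1)$-cylinder?
\end{Question}

We write $\CC(v,r,q)$ for the statement that the answer is yes, and $\CC^*(v,r,q)$ for the same statement restricted to spanning sets. In Section~\ref{sec_reduction} we prove the reduction theorem
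\[
\CC(v,1,q)\iff\CC(v+r-1,r,q)
\]
for all $v$, $r$ and $q$. In \cite[Theorem 19, Corollary 20]{KM} it is worded with $\CC^*$ in place of $\CC$. However, the proof given there applies the induction hypothesis to hyperplane sections that need not span their hyperplane, so the hypothesis it uses is $\CC$. The difference matters. We prove the equivalence for $\CC^*$ as well if $v\le4$ or $q$ is prime. For every other pair $(v,q)$, Section~\ref{sec_posneg} shows that $\CC^*(v+r-1,r,q)$ is false for some $r$, although $\CC^*(v,1,q)$ is vacuously true for large $v$. Thus we obtain the original wording for every pair $(v,q)$ for which its conclusion can hold for all $r$.

In Section~\ref{sec_prime} we prove $\CC(v,r,p)$ for all primes $p$. This contains the results of \cite{KM} for $q\in\{2,3,5,7\}$ and confirms the prime case of \cite[Conjecture 10]{KM}. The papers \cite{DLZ,Sziklai} treat the triple $(4,1,p)$, and we know of no earlier proof for arbitrary $v$.

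Three ingredients have earlier sources.
\begin{itemize}
\item For $(4,1,p)$, Lemma~\ref{lem_line} is due to Blokhuis, see \cite[Theorem 2]{DDMS}, and our count is that of \cite[Lemma 2.1]{Sziklai}. The extension in \cite[Theorem 23]{KM} asks for a full affine $(r+1)$-space inside the set. Working with a single line for every $r$ is what shortens the reduction.
\item The partial fraction identity in Lemma~\ref{lem_pf} and its proof appear in \cite[Section 3]{DLZ}. The underlying configuration of empty and heavy planes has a planar forerunner in \cite{BMM}.
\item Studying an auxiliary form along the lines through one point of the set is an idea of \cite{Sziklai}. The closest relative of our Lemma~\ref{lem_curve} is \cite[Proposition 5.5]{Sziklai}: in a counterexample, the second points of the $2$-lines through a point of the set are coplanar. We obtain a curve in each heavy plane instead, and reach a contradiction at that one point.
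\end{itemize}

\section{General results and the reduction theorem}\label{sec_reduction}

Let $\cM$ be a $q^r$-divisible multiset of $q^{r+1}$ points. The \emph{excess} of a hyperplane $H$ is the integer
\[
g(H)=\cM(H)/q^r-1 .
\]
It equals $-1$ if $H$ is empty and is non-negative otherwise. We call $H$ \emph{heavy} if $g(H)>0$.

\begin{Lemma}\label{lem_count}
Every subspace $K$ of codimension $c\ge1$ satisfies
\[
\sum_{H\supseteq K}g(H)=q^{c-1-r}\cM(K)-1 .
\]
\end{Lemma}
\begin{proof}
Put $[c]=(q^c-1)/(q-1)$. There are $[c]$ hyperplanes through $K$, and a point outside $K$ lies in $[c-1]$ of them. So their multiplicities add up to $q^{c-1}\cM(K)+[c-1]q^{r+1}$. Divide by $q^r$ and subtract $[c]=q[c-1]+1$.
\end{proof}

Taking $K=\{0\}$ shows that there is an empty hyperplane. If $v=r+2$, a divisible set of $q^{r+1}$ points is therefore the complement of a hyperplane, which is a cylinder. Hence
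\begin{equation}\label{eq_small}
\CC(r+2,r,q)\text{ is true},\qquad\text{and}\qquad \CC(r+3,r,q)\iff\CC^*(r+3,r,q).
\end{equation}

\begin{Corollary}\label{cor_section}
Every $q^r$-divisible set $\cS$ of $q^{r+1}$ points has a hyperplane section that is a $q^{r-1}$-divisible set of $q^r$ points.
\end{Corollary}
\begin{proof}
The $[v-1]$ hyperplanes through a point of $\cS$ have non-negative excesses with sum $q^{v-2-r}-1<[v-1]$, so one of them has excess $0$. For $c=2$, Lemma~\ref{lem_count} shows that $q^{r-1}$ divides $\cS(K)$ for every subspace $K$ of codimension $2$.
\end{proof}

\begin{Lemma}\label{lem_line}
If a $q^r$-divisible set $\cS$ of $q^{r+1}$ points contains an affine line $L\setminus P$, then $\cS$ is a cone with vertex $P$.
\end{Lemma}
\begin{proof}
Every hyperplane missing $P$ meets $L\setminus P$, so it has multiplicity at least $q^r$. Each point other than $P$ lies in a fraction $1/q$ of these hyperplanes, so their average multiplicity is $|\cS\setminus\{P\}|/q\le q^r$. Hence $P\notin\cS$, and all of them have multiplicity exactly $q^r$.

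Now fix $Q\in\cS$ and average over the hyperplanes that contain $Q$ and miss $P$. They contain no further point of the line $PQ$, and each point off $PQ$ lies in a fraction $1/q$ of them. Thus $q^r=1+\bigl(q^{r+1}-\cS(PQ)\bigr)/q$, that is, $\cS(PQ)=q$.
\end{proof}

\begin{Lemma}\label{lem_cone}
{\rm(Cf.\ \cite[Proposition 18]{KM})}
Let $\cS$ be the cone with vertex $P$ over a set $\cS'$ of $q^r$ points. Then $\cS$ is $q^r$-divisible, spanning, or an $(r+1)$-cylinder if and only if $\cS'$ is $q^{r-1}$-divisible, spanning, or an $r$-cylinder, respectively.
\end{Lemma}
\begin{proof}
A hyperplane $H$ has multiplicity $q^r$ if it misses $P$, and $q\cdot\cS'(H/P)$ otherwise. This gives the first two claims. A cone over an $r$-cylinder is an $(r+1)$-cylinder by definition. Conversely, let $\cS=\bigcup_i L_i\setminus F$ be an $(r+1)$-cylinder, and choose a hyperplane $H$ containing neither $P$ nor $F$. The isomorphism $H\to V/P$ maps the $r$-cylinder $\cS\cap H=\bigcup_i(L_i\cap H)\setminus(F\cap H)$ onto $\cS'$.
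\end{proof}

\begin{Theorem}[Reduction theorem]\label{thm_reduction}
For every prime power $q$ and all $v\ge3$ and $r\ge1$, the statements $\CC(v,1,q)$ and $\CC(v+r-1,r,q)$ are equivalent.
\end{Theorem}
\begin{proof}
It suffices to show that $\CC(n,r,q)$ and $\CC(n+1,r+1,q)$ are equivalent for all $r\ge1$ and $n\ge r+2$. By Lemma~\ref{lem_cone}, the cone over a counterexample to the first is a counterexample to the second.

Assume $\CC(n,r,q)$, and let $\cS$ be a $q^{r+1}$-divisible set of $q^{r+2}$ points in $\PG(n,q)$. The section given by Corollary~\ref{cor_section} is then an $(r+1)$-cylinder, so it contains an affine line. By Lemmas~\ref{lem_line} and~\ref{lem_cone}, $\cS$ is a cone over a $q^r$-divisible set of $q^{r+1}$ points in $\PG(n-1,q)$. That set is a cylinder by assumption, and hence so is $\cS$.
\end{proof}

\section{Positive and negative results for non-prime fields}\label{sec_posneg}

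The two results of this section are not needed for the other proofs. The first is \cite[Corollary 40]{KM}.

\begin{Proposition}
The statement $\CC(4,1,4)$ is true.
\end{Proposition}
\begin{proof}
A counterexample $\cS$ has no $4$-line by Lemma~\ref{lem_line}. By Lemma~\ref{lem_count}, the planes through a point of $\cS$ have total excess $3$, and those through an $m$-line have total excess $m-1$. So the heavy planes through a point of $\cS$ share no line. Hence there are three of them, each of excess $1$. A heavy plane thus has $8$ points of $\cS$, each lying on exactly two of its $3$-lines. This gives $16/3$ such lines, a contradiction.
\end{proof}

The next construction is a variant of the subfield examples in \cite[Lemma 30]{KM}, and for $h=2$ it gives an affine Baer subgeometry. A counterexample for $(4,1,8)$ is already known; it is attributed to Kurz and Mattheus in \cite{KMNS}.

\begin{Proposition}\label{prop_negative}
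Let $q=p^h$ with $p$ prime, and suppose that $r=(h-1)(v-3)-1$ is positive. Then $\CC^*(v+r-1,r,q)$ is false.
\end{Proposition}
\begin{proof}
Let $W$ be an additive subgroup of index $p$ in $\F_q$, and put $n=h(v-3)=v+r-2$. The set $\cS=\{\langle(1,x)\rangle: x\in W^n\}$ has $q^{r+1}$ points, and it spans $\PG(n,q)$ since $W\ne0$. A non-empty hyperplane section corresponds to a coset of the kernel of a homomorphism $W^n\to\F_q$, so its size is a multiple of $q^r$. Along an affine line in $\cS$, some coordinate would take all $q$ values. So $\cS$ contains no affine line and is not a cylinder.
\end{proof}

\begin{Remark}
Proposition~\ref{prop_negative} applies whenever $q$ is not prime and $v\ge5$. For $v>q^2$ the statement $\CC^*(v,1,q)$ is true, as $q^2$ points cannot span the space. So Theorem~\ref{thm_reduction} with $\CC^*$ in place of $\CC$ fails for every non-prime $q$. Moreover, $q=4$ and $v=6$ give a counterexample to $\CC^*(7,2,4)$, contrary to \cite[Corollary 29]{KM}.
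\end{Remark}

\section{The generalized cylinder conjecture for $(v,1,p)$}\label{sec_prime}

From now on $p$ is a prime and all forms have coefficients in $\F_p$. A form of degree $p-1$ has a well-defined value at each point. The following fact is standard.

\begin{Lemma}\label{lem_moments}
If $\cM$ is a $p$-divisible multiset, for instance a line, then $\sum_X\cM(X)f(X)=0$ for every form $f$ of degree $p-1$.
\end{Lemma}
\begin{proof}
For $a\in\F_p^v$, the sum $\sum_X\cM(X)(a\cdot X)^{p-1}$ counts the points with $a\cdot X\ne0$ modulo $p$, so it is zero. As a polynomial in $a$ it has degree less than $p$, so all its coefficients vanish. The multinomial coefficients of order $p-1$ are non-zero in $\F_p$, and the claim follows for every monomial $f$.
\end{proof}

We start with $v=4$. To be able to project from higher dimensions later, we admit repeated points. Up to and including Lemma~\ref{lem_distinct} we assume:
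\[
(\star)\qquad \cM\text{ is a spanning $p$-divisible multiset of $p^2$ points in $\PG(3,p)$, and $P$ is a $1$-point.}
\]
For a point $X$ and a line $L$, Lemma~\ref{lem_count} reads
\begin{equation}\label{eq_sums}
\sum_H g(H)=-1,\qquad \sum_{H\ni X}g(H)=p\,\cM(X)-1,\qquad \sum_{H\supset L}g(H)=\cM(L)-1 .
\end{equation}
In particular, the planes through $P$ have non-negative excesses with sum $p-1$. As $\cM$ is spanning, every excess is at most $p-2$. So at least two heavy planes pass through $P$.

Write vectors as $(z,y)\in\F_p\times\F_p^3$, where $P=\langle(1,0)\rangle$ and the plane $z=0$ is empty. For each plane $H$ fix a linear form $\ell_H$ defining it. If $P\in H$, then $\ell_H$ depends only on $y$. Otherwise we scale $\ell_H$ so that $z$ has coefficient $1$.

\begin{Lemma}[{\cite[Section 3]{DLZ}}]\label{lem_pf}
There are constants $c_E\in\F_p$ such that, as rational functions,
\[
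\prod_H\ell_H^{\,g(H)}=\sum_{E\text{ \rm empty}}\frac{c_E}{\ell_E}.
\]
\end{Lemma}
\begin{proof}
Write the left side as $B/N$ with $N=\prod_{E\text{ empty}}\ell_E$. By \eqref{eq_sums}, $\deg B=\deg N-1$. Fix an empty plane $E$. For each line $L\subset E$, the other planes through $L$ have total excess $0$, and their forms are proportional on $E$. So $\ell_EB/N$ restricts to a constant $c_E$ on $E$. Therefore $B-\sum_Ec_EN/\ell_E$ is divisible by every $\ell_E$, and hence by $N$. By its degree it is zero.
\end{proof}

Let $\cL$ be the set of lines through $P$, and let $\cL_H$ consist of those in a given plane $H\ni P$. Call $L\in\cL$ \emph{ordinary} if it lies in exactly one heavy plane. For $L\in\cL$ choose any non-zero vector $(0,y_L)\in L$ and put
\[
R_L(z)=\prod_{t\in\F_p}(z-t)^{\cM(\langle(t,y_L)\rangle)},\qquad m_L=\deg R_L=\cM(L)-1=\sum_{H\supset L}g(H)\le p-1 .
\]
The roots of $R_L$ lie in $\F_p\setminus\{0\}$, because the plane $z=0$ is empty. The next lemma says that one curve cuts out $\cM\setminus\{P\}$ on all ordinary lines of a heavy plane.

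\begin{Lemma}\label{lem_curve}
Let $H$ be a heavy plane through $P$ and $k=g(H)$. There is a form $C_H(z,y)$ of degree $k$ on $H$, in which $z^k$ has coefficient $1$, such that $C_H(z,y_L)=R_L(z)$ for every ordinary $L\in\cL_H$.
\end{Lemma}
\begin{proof}
Take $\ell_H$ as one of the coordinates and compare the coefficients of $\ell_H^k$ in Lemma~\ref{lem_pf}. This gives constants $b_E\in\F_p$ such that, on $H$,
\[
\Psi:=\prod_{H'\ne H}\ell_{H'}^{\,g(H')}=\sum_{E\text{ empty}}b_E\,\ell_E^{-k-1}.
\]
We will find $C_H$ as a factor of the form $G=\sum_Eb_E\,\ell_E^{\,p-1}$ on $H$.

Fix $L\in\cL_H$ and a vector $w\in H\setminus L$, and evaluate at $(z,y_L)+sw$ with $z,s$ indeterminates. Then $\ell_E=z-t_E+su_E$ for certain $t_E,u_E\in\F_p$. With $\beta_j(t)=\sum_{E:\,t_E=t}b_Eu_E^j$, the coefficients of $s^j$ in $\Psi$ and in $G$ are
\begin{equation}\label{eq_coeff}
\binom{-k-1}{j}\sum_{t\in\F_p}\frac{\beta_j(t)}{(z-t)^{k+1+j}}
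\qquad\text{and}\qquad
\binom{p-1}{j}\sum_{t\in\F_p}\beta_j(t)(z-t)^{p-1-j}.
\end{equation}
The planes $H'\ne H$ through $L$ have total excess $m_L-k$, so $\Psi$ vanishes to that order at $s=0$. For $j<m_L-k$ we have $\binom{-k-1}{j}=\pm\binom{k+j}{j}\ne0$, since $k+j<p$. Uniqueness of partial fractions gives $\beta_j(t)=0$ for these $j$ and all $t$. Hence $G$ also vanishes to order at least $m_L-k$ along $L$.

Every other plane through $P$ contains exactly one line of $\cL_H$, so $\sum_{L\in\cL_H}(m_L-k)=p-1-k$. It follows that
\[
G=A(y)\,C(z,y),
\]
where $A$ is a product of $p-1-k$ linear forms and $C$ is a form of degree $k$. The same sum shows that $\cL_H$ contains an ordinary line.

Now let $L$ be ordinary, so that $m_L=k$. The planes $H'\ne H$ through a point $X\in L$ have total excess $p\,\cM(X)-1-k$, and those containing $L$ have excess $0$. Therefore
\[
\sum_{t\in\F_p}\frac{\beta_0(t)}{(z-t)^{k+1}}=\Psi(z,y_L)=\kappa\,\frac{R_L(z)^p}{(z-z^p)^{k+1}}
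\]
for a constant $\kappa\ne0$. Multiplying by $(z-t)^{k+1}$ and putting $z=t$ gives $\beta_0(t)=\kappa R_L(t)$. As $\deg R_L=k\le p-2$, these values sum to zero over $\F_p$. By \eqref{eq_coeff},
\[
G(t,y_L)=\sum_{t'\ne t}\beta_0(t')=-\kappa R_L(t)\qquad\text{for all }t\in\F_p .
\]
Both $G(z,y_L)$ and $R_L(z)$ have degree less than $p$, so $G(z,y_L)=-\kappa R_L(z)$. Thus $C(z,y_L)$ is a non-zero constant multiple of the monic polynomial $R_L(z)$. In particular, the coefficient of $z^k$ in $C$ is non-zero, and dividing $C$ by it gives $C_H$.
\end{proof}

For a monic polynomial $R$, let $\sigma_j(R)$ be the sum of the $j$-th powers of its roots in $\overline{\F}_p$, counted with multiplicity. By Newton's identities, $\sigma_{H,j}(y):=\sigma_j\bigl(C_H(z,y)\bigr)$ is a form of degree $j$ on the line $H\cap\{z=0\}$. The points of this line are the $\langle(0,y_L)\rangle$ with $L\in\cL_H$.

\begin{Proposition}\label{prop_pline}
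Under $(\star)$, there is a $p$-line through $P$.
\end{Proposition}
\begin{proof}
Suppose not, so that $m_L<p-1$ for all $L\in\cL$. We claim that
\begin{equation}\label{eq_factor}
R_L(z)=\prod_{H\supset L\text{ heavy}}C_H(z,y_L)\qquad\text{for every }L\in\cL .
\end{equation}
Both sides are monic of degree $m_L<p$. By Newton's identities it suffices to compare their power sums for $1\le j\le m_L$. Choose a linear form $\lambda(y)$ with $\lambda(y_L)\ne0$, and put
\[
f(y)=\lambda^{m_L-j}\prod_{H\ni P,\ H\not\supset L}\ell_H^{\,g(H)} .
\]
This form satisfies $f(y_L)\ne0$. Its degree is $p-1-j>0$, so it vanishes at $P$. Apply Lemma~\ref{lem_moments} to $f(y)z^j$ on $\cM$, and to $f\sigma_{H,j}$ on the line $H\cap\{z=0\}$ for each heavy $H\supset L$:
\[
\sum_{K\in\cL}f(y_K)\,\sigma_j(R_K)=0=\sum_{H\supset L\text{ heavy}}\ \sum_{K\in\cL_H}f(y_K)\,\sigma_{H,j}(y_K).
\]
Consider a line $K\ne L$ with $f(y_K)\ne0$. Every heavy plane through $K$ contains $L$, so the only candidate is $\langle K,L\rangle$. If this plane is not heavy, then $R_K=1$ and $K$ contributes to neither side. If it is heavy, then $K$ is ordinary and contributes equally to both sides by Lemma~\ref{lem_curve}. So the contributions of $K=L$ agree as well, which proves \eqref{eq_factor}.

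Now fix a heavy plane $H\ni P$ and let $k=g(H)$. By \eqref{eq_factor}, for every $L\in\cL_H$ the $k$ roots of $C_H(z,y_L)$ lie in $\F_p\setminus\{0\}$, so $\sigma_{H,p-1}(y_L)=k$. Lemma~\ref{lem_moments} gives $(p+1)k=0$ in $\F_p$, which contradicts $0<k<p$.
\end{proof}

If $\cM$ is a set, a $p$-line meets it in an affine line. So Proposition~\ref{prop_pline}, Lemma~\ref{lem_line} and \eqref{eq_small} already prove $\CC(4,1,p)$, and with it Conjecture~\ref{conj_ball}, for every prime. The next two statements serve only to reach $v\ge5$.

\begin{Lemma}\label{lem_distinct}
Under $(\star)$, a $p$-line $D$ through $P$ carries $p$ distinct $1$-points.
\end{Lemma}
\begin{proof}
By \eqref{eq_sums}, all heavy planes through $P$ contain $D$. There are at least two, so one of them, say $H$, has excess $k\le(p-1)/2$. All lines of $\cL_H$ other than $D$ are ordinary. The affine plane $H\setminus D$ carries $kp$ points of $\cM$, with multiplicities at most $k$. By Lemma~\ref{lem_curve}, the multiplicity of its point $\langle(t,y)\rangle$ is congruent modulo $p$ to $k-\sum_\zeta(t-\zeta)^{p-1}$, where $\zeta$ runs over the roots of $C_H(z,y)$. In affine coordinates this is a polynomial $\phi$ of degree at most $p-1$, and $\phi\ne0$ since $0<k<p$. The sum of such a polynomial over an affine line depends only on the direction of the line.

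Let $X$ be a $0$-point of $D$. By \eqref{eq_sums} it lies in an empty plane, so some line of $H\setminus D$ with direction $X$ is empty. Hence all $p$ lines with this direction have multiplicity divisible by $p$, and at least $p-k$ of them are empty. Every empty line gives a linear factor of $\phi$, since $\deg\phi<p$. As $2(p-k)>p-1$, there is at most one $0$-point on $D$, and the claim follows.
\end{proof}

\begin{Proposition}\label{prop_all_v}
Let $\cM$ be a spanning $p$-divisible multiset of $p^2$ points in $\PG(v-1,p)$, where $v\ge4$. Then every $1$-point $P$ lies on a $p$-line carrying $p$ distinct $1$-points.
\end{Proposition}
\begin{proof}
We use induction on $v$. The case $v=4$ is Proposition~\ref{prop_pline} with Lemma~\ref{lem_distinct}, so let $v\ge5$. There are more than $p^2-1$ lines through $P$, so one of them, say $T$, is a $1$-line.

At most one plane through $T$ has multiplicity $p$. Indeed, by Lemma~\ref{lem_count} the hyperplanes through such a plane have the same total excess $p^{v-4}-1$ as those through $T$. So the plane lies in every heavy hyperplane through $T$. Two such planes would span a $4$-space $U$ with the same property. Lemma~\ref{lem_count} would then give $\cM(U)=p^2$, although $\cM$ is spanning.

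For each point $O\in T\setminus P$, the image of $\cM$ in $V/O$ is spanning and $p$-divisible, and $T/O$ is a $1$-point of it. By induction there is a plane $\pi\supset T$ with $\cM(\pi)=p$ in which every line through $O$ has multiplicity at most $1$. In particular, the $p$ points of $\cM$ in $\pi$ are distinct. By the previous paragraph, $\pi$ does not depend on $O$. So a line joining two of these points can meet $T$ only in $P$, and it does meet $T$, as both lines lie in $\pi$. Hence all $p$ points are collinear.
\end{proof}

\begin{Theorem}\label{thm_prime}
For every prime $p$, every $p^r$-divisible set of $p^{r+1}$ points in $\PG(v-1,p)$ is an $(r+1)$-cylinder.
\end{Theorem}
\begin{proof}
By Theorem~\ref{thm_reduction} we may take $r=1$. Passing to the span, we may assume that the set is spanning, and by \eqref{eq_small} that $v\ge4$. The set contains an affine line by Proposition~\ref{prop_all_v}. By Lemma~\ref{lem_line} it is a cone over $p$ points, that is, a $2$-cylinder.
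\end{proof}

We end with the reduction theorem in its original wording.

\begin{Corollary}
If $v\le4$ or $q$ is prime, then $\CC^*(v,1,q)$ is equivalent to $\CC^*(v+r-1,r,q)$ for every $r\ge1$. For all other pairs $(v,q)$, the second statement still implies the first, but it is false for some $r$.
\end{Corollary}
\begin{proof}
For $v\le4$ combine Theorem~\ref{thm_reduction} with \eqref{eq_small}. For prime $q$ both statements hold by Theorem~\ref{thm_prime}. The remaining claims follow from Lemma~\ref{lem_cone} and Proposition~\ref{prop_negative}.
\end{proof}

Together with Section~\ref{sec_posneg}, Theorems~\ref{thm_reduction} and~\ref{thm_prime} decide $\CC(v,r,q)$ for all triples except $(r+3,r,p^2)$ with $p$ an odd prime, which we leave open.

\end{document}
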